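# Absence of a phase boundary between photon and exciton-polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that photon and exciton-polariton condensates form a single phase in two standard models of a single-mode semiconductor microcavity. For a lattice model with contact attraction and equal carrier masses the result is exact at every interaction strength and temperature: the photon density never jumps, and the condensate depends analytically on the chemical potential. For the Coulomb interaction and arbitrary masses, the Hartree–Fock ground state is unique and analytic at all densities, which rules out a previously predicted first-order transition. Under weak cavity loss the semiconductor Bloch equations follow this state from the photon to the polariton regime, with an error of first order in the loss rate. The onset of inversion is located and found to be a regular point of the crossover.

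---

Macroscopically occupied optical modes on top of thermal distributions have been seen both for exciton-polaritons [1] and for weakly coupled photons [2]. Kammann *et al* [3] observed the two regimes one after the other in a GaAs microcavity excited by a single pulse. The emission moved from the cavity energy to the lower polariton, and the line broadened on the way. They read this as a passage between two coherent states through an incoherent one. They also used the Bernard–Duraffourg condition [4] to separate condensation from conventional lasing.

Whether a phase boundary lies between the two regimes has not been settled, even in quasi-equilibrium. Mean-field calculations describe a crossover for localized excitons [5] and for mobile carriers [6, 7], and so do approximate treatments of lattice models [8]. Kamide and Ogawa [9], however, obtained a first-order transition at large momentum cutoff, with a jump of the photon fraction. Continuity cannot be taken for granted, since a cavity does induce first-order transitions in other kinds of interacting matter [10]. With pumping and loss, both crossovers [11] and non-Hermitian first-order transitions [12, 13] have been proposed to explain the second threshold.

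Here we answer the quasi-equilibrium question by proof, first without approximation for a contact interaction and then within Hartree–Fock theory for the Coulomb interaction. We go on to derive the crossover in real time and to examine the role of inversion. The work is entirely theoretical. By a photon condensate we mean one whose photon fraction approaches unity and whose energy approaches that of the bare cavity. We set $\hbar=k_B=1$.

The first system is a periodic cubic lattice of $N$ sites, in any dimension, coupled to one cavity mode $\hat a$:

$$H=H_m+\omega_c\hat a^\dagger\hat a-\frac{g}{\sqrt N}\sum_x(\hat a\,b_x^\dagger+\hat a^\dagger b_x),\qquad H_m=\sum_{x,y}t_{xy}(e_x^\dagger e_y+h_x^\dagger h_y)-U\sum_xb_x^\dagger b_x. \tag{1}$$

Here $b_x=h_xe_x$ removes an electron–hole pair, $U\ge0$ and $g>0$. The hopping matrix is real, symmetric, translation invariant and of finite range, and it includes the band gap. A chemical potential $\mu<\omega_c$ couples to the excitation number $\hat a^\dagger\hat a+(N_e+N_h)/2$. We write $\delta=\omega_c-\mu$. The pressure $\Pi$, the photon density $\nu$ and the excitation density $n$ are taken per site as $N\to\infty$.

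Two energies characterize low densities. One is the lower polariton energy $E_{LP}$. The other is $E_0$, the lower limit as $N\to\infty$ of the least value of $2H_m/(N_e+N_h)$ in non-empty states. It is the exciton energy unless excitons bind into larger complexes.

**Theorem 1.** *For the model (1), at temperatures $T\ge0$:*

*(a) $\nu$ is a continuous function of $(\mu,T)$.*

*(b) Wherever $\nu>0$, the quantities $\Pi$, $\nu$ and $n$ are real-analytic in $\mu$, and $dn/d\mu>0$.*

*(c) As $\mu\to\omega_c$, $\nu\sim g^2/4\delta^2$ and $\nu/n\to1$.*

*(d) Let $\omega_c\le E_0$. At $T=0$, $\nu>0$ exactly when $E_{LP}<\mu<\omega_c$, and $n$ runs from $0$ to $\infty$ on this interval. For each $\mu_1$ in the interval there is $T_1>0$ such that $\nu>0$ whenever $\mu_1\le\mu<\omega_c$ and $T<T_1$.*

Parts (a) and (b) hold at every detuning. They exclude a density-driven transition of any order between two condensates. Part (d) concerns zero or negative detuning, the sign used in reference [3], and it also excludes an uncondensed interval between the two regimes. Some restriction on the detuning is necessary for this, because flat bands have an uncondensed, fully inverted region at large positive detuning [5].

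The proof is given in supplemental material 1. Let $F(s)$ be the pressure of the carriers in a classical light field of squared Rabi amplitude $s$. Then

$$\Pi=\max_{\nu\ge0}\,[F(g^2\nu)-\delta\nu]. \tag{2}$$

Rayudu *et al* [14] recently proved a Lee–Yang theorem for attractive fermions in an external pairing field. In a finite system it implies

$$F_N'(s)=\frac TN\sum_j\frac1{s+s_j},\qquad s_j>0. \tag{3}$$

However strongly the carriers are correlated, their response therefore saturates monotonically with intensity, and (2) cannot have competing maxima. Analyticity along the crossover follows once the zero-free region is extended to complex $\mu$.

We turn to long-range interactions and unequal masses. Momenta lie in the ball $K=\{|k|\le k_c\}$ in $d=2$ or $3$ dimensions, and $\int$ stands for $\int_Kd^dk/(2\pi)^d$. A homogeneous Hartree–Fock state has a field amplitude $\alpha$, a polarization $P_k$ and equal electron and hole occupations $f_k$. They satisfy $\sigma_k:=f_k(1-f_k)-|P_k|^2\ge0$. The energy and excitation densities are

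$$E=\omega_c|\alpha|^2+\int\varepsilon f-\int(fVf+P^*VP)-2g\,\mathrm{Re}\Big(\alpha^*\!\int P\Big),\qquad n=|\alpha|^2+\int f. \tag{4}$$

Here $\varepsilon_k=E_g+k^2/2m_e+k^2/2m_h$ and $(Vf)_k=\int V(k-k')f_{k'}$. The kernel is even, with $0\le V(q)\le C|q|^{1-d}$ and $|\nabla V(q)|\le C|q|^{-d}$. This covers the bare and the statically screened Coulomb interaction. We assume that the cavity lies below the top of the filled band,

$$\omega_c\le\max_k\,[\varepsilon_k-2(V1)_k], \tag{5}$$

which holds for every sufficiently large cutoff.

**Theorem 2.** *For every $n>0$, the energy (4) has exactly one minimizer, up to a common phase of $\alpha$ and $P$. It has $\alpha\ne0$ and is real-analytic in $n$. Its chemical potential satisfies $d\mu/dn>0$ and rises from $E_{LP}$ to $\omega_c$ as $n$ goes from $0$ to $\infty$.*

The minimizer $(\alpha,P,f)=(a,p,\bar f)$ is the solution with $a,p>0$ of the gap equations

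$$\delta a=g\int p,\qquad \Lambda p=\Delta,\qquad \Lambda(1-2\bar f)=\xi, \tag{6}$$

where $\Delta=ga+Vp$, $\xi=\varepsilon-\mu-2V\bar f$ and $\Lambda=(\xi^2+4\Delta^2)^{1/2}$. The central step of the proof (supplemental material 2) is an identity for $\Omega=E-\mu n$. If $\bar\Omega$ is its value on the solution, then every state, with $u=f-\bar f$, obeys

$$\begin{aligned}\Omega-\bar\Omega={}&\int\Lambda\sigma+ga\int p\left[\Big|\frac Pp-\frac\alpha a\Big|^2+\frac{u^2}{p^2}\right]\\&+\frac12\iint V(k-k')\,p_kp_{k'}\left[\Big|\frac{P_k}{p_k}-\frac{P_{k'}}{p_{k'}}\Big|^2+\Big(\frac{u_k}{p_k}-\frac{u_{k'}}{p_{k'}}\Big)^2\right].\end{aligned} \tag{7}$$

Every term is non-negative. Band-gap renormalization, which on its own favours a density jump, is exactly controlled by the pairing energy because both contain the same kernel.

Equation (4) is the functional of reference [9]. There it was minimized over a three-parameter family, and a first-order transition appeared for $\omega_c-E_g=3$ exciton Rydbergs and $k_ca_0=100$–$300$, with $a_0$ the Bohr radius. In these units the right-hand side of (5) exceeds $E_g$ by at least $(k_ca_0)^2-8k_ca_0/\pi$, so Theorem 2 applies. The true minimizer can change rapidly with density, but it does not jump.

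Next we let the system decay, as it does after a pulse. With a photon loss rate $\kappa>0$, the semiconductor Bloch equations read

$$\begin{aligned}i\dot\alpha&=(\omega_c-i\kappa/2)\alpha-g\textstyle\int P,\\ i\dot P&=(\varepsilon-2Vf)P-(1-2f)(g\alpha+VP),\\ \dot f&=2\,\mathrm{Im}[(g\alpha+VP)^*P].\end{aligned} \tag{8}$$

The instantaneous emission energy is $\omega(t)=-d\arg\alpha/dt$. We compare the state with the ground state at the same density $n(t)$, using the distance

$$R^2=\int(u^2+|w|^2+\sigma),\qquad w=P-p\,\alpha/a.$$

**Theorem 3.** *Fix any densities $n_0>n_1>0$. There are constants $C,\eta>0$ such that a solution of (8) with $n(0)=n_0$ and $R(0)+\kappa<\eta$ reaches $n_1$ within a time $C/\kappa$. Until then,*

$$R(t)+\big||\alpha(t)|^2-a(n(t))^2\big|+|\omega(t)-\mu(n(t))|\le C\,[R(0)+\kappa]. \tag{9}$$

The proof is in supplemental material 3. Choosing $n_0$ large and $n_1$ small, a photon condensate turns into a polariton condensate while the emission redshifts from near $\omega_c$ to near $E_{LP}$. This is the sequence seen in reference [3]. The field amplitude never collapses, and no relaxation mechanism is needed.

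As $\kappa\to0$ the density follows $\dot n=-\kappa a(n)^2$. Since $0<a^2<n$, the solution extends to all positive and negative times, and $\mu(t)$ decreases from $\omega_c$ to $E_{LP}$. The shift accumulated within a detection window of fixed length thus vanishes at early and late times and peaks in between. A time-resolved line can therefore broaden and narrow again through chirp alone. We have not determined how much of the broadening in reference [3] has this origin.

Finally we consider inversion. For $\kappa=0$ the ground state rotates under (8) at the frequency $\mu$. The Bernard–Duraffourg condition, evaluated with the chemical potential of the interacting carriers, is thus an equality all along the crossover and cannot distinguish its two ends. Inversion in the sense of occupations, $f_k>1/2$, is absent from dilute polariton condensates [15]. We can say when it sets in.

**Corollary.** *Let $\omega_c<E_g$. The ground state is inverted at some density if and only if $\omega_c>\min_k[\varepsilon_k-(V1)_k]$. In two dimensions, with $V(q)\le2\pi e^2/\epsilon_b|q|$, the carrier density at the first onset of inversion satisfies*

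$$\int\bar f>\frac1{8\pi}\left(\frac{\epsilon_b(E_g-\omega_c)}{e^2}\right)^2. \tag{10}$$

For the illustrative values $\epsilon_b=12.9$ and $E_g-\omega_c=10$ meV, the bound is $3\times10^{10}\,\mathrm{cm^{-2}}$ per spin. By Theorem 2 the state is analytic at the onset. Inverted and non-inverted condensates belong to the same phase.

In conclusion, the crossover from photon to polariton condensation contains no phase boundary in the models studied. This holds exactly for contact interactions with symmetric bands. It holds at the Hartree–Fock level for Coulomb interactions with any masses, both in the ground state and during slow decay.

The models keep one cavity mode and contain no external dephasing. They do not describe the thermal photon tails or a laser based on a strongly dephased plasma, and we have not shown that the loss rate of reference [3] meets the smallness condition of Theorem 3. Nor do our results contradict the driven transitions of references [12, 13]. They show that a true discontinuity between the two regimes, if observed, signals physics beyond these quasi-equilibrium models.

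## Supplemental material 1

This part proves Theorem 1. Define

$$\mathcal K=H_m-\frac\mu2(N_e+N_h)-\lambda\sum_x(b_x+b_x^\dagger),\qquad Z=\mathrm{Tr}\,e^{-\mathcal K/T},\qquad \phi_N=\frac TN\ln Z.$$

At $T=0$, $\phi_N$ is minus the ground-state energy per site. For real parameters $\phi_N$ converges to a limit $\phi$, as for any finite-range lattice model [16]. These functions are even in $\lambda$ and jointly convex in $(\lambda,\mu)$. They are Lipschitz in $\lambda$, $\mu$ and $T$ with constants $1$, $1$ and $\ln4$. The commuting operators $b_x+b_x^\dagger$ have largest eigenvalue 1, so $\phi=|\lambda|+O(1)$. We put $F(s)=\phi(\sqrt s)$, and likewise $F_N$.

**Zero-free region.** We claim that $Z\neq0$ on the convex domain

$$\mathcal D=\{(\lambda,\mu)\in\mathbb C^2:\ \mathrm{Re}\,\lambda>|\mathrm{Im}\,\mu|/2\}.$$

For real $\mu$ this is due to reference [14]. We use its idea of an indefinite quadratic form, together with a contraction of the Asano–Lieb–Sokal type [17].

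Let $\mathcal K_0$ be $\mathcal K$ at $U=0$, and put $\Psi=(e,h^\dagger)$ and $X=t-\mu/2$. Then $-\mathcal K_0=\Psi^\dagger A\Psi-\mathrm{tr}X$, where

$$A=\begin{pmatrix}-X&\lambda\\ \lambda&X\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad JA+A^\dagger J=\begin{pmatrix}2\,\mathrm{Re}\,\lambda&-i\,\mathrm{Im}\,\mu\\ i\,\mathrm{Im}\,\mu&2\,\mathrm{Re}\,\lambda\end{pmatrix}.$$

The last matrix is positive definite on $\mathcal D$. Hence $M=e^{\tau A}$ satisfies $M^\dagger JM>J$ for $\tau>0$. For the operators $zb_x^\dagger$ and $zb_x$, the matrix corresponding to $JA$ is $z$ times a projector. Their exponentials therefore satisfy $M^\dagger JM\ge J$ when $\mathrm{Re}\,z\ge0$.

With $\tau=1/mT$, consider the polynomial

$$\mathrm{Tr}\prod_{j=1}^m\Big[e^{-\tau\mathcal K_0}\prod_xe^{z_{xj}b_x^\dagger}e^{y_{xj}b_x}\Big]=e^{-\mathrm{tr}X/T}\det(1+M_{\rm tot}),$$

where $M_{\rm tot}$ is the product of the one-particle matrices. If all variables have non-negative real part, then $M_{\rm tot}^\dagger JM_{\rm tot}>J$. So $-1$ is not an eigenvalue, and the polynomial does not vanish.

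As a function of one pair $(z,y)$ the polynomial is $c_0+c_1z+c_2y+c_3zy$, with $c_0\ne0$. If $c_3\ne0$, set $y=z$. Both roots lie in the open left half-plane, so their product $c_0/c_3$ is not a negative real number. In either case $c_0+\gamma c_3\ne0$ for all $\gamma\ge0$.

Take $\gamma=e^{\tau U}-1$. Passing to $c_0+\gamma c_3$ replaces $e^{zb^\dagger}e^{yb}$ by $1+\gamma b^\dagger b=e^{\tau Ub^\dagger b}$, and it preserves non-vanishing in the remaining variables. Repeating this for every pair shows that each Trotter approximant of $Z$ is zero-free on $\mathcal D$. The approximants converge locally uniformly and $Z>0$ at real points, so Hurwitz's theorem proves the claim.

**Analyticity.** Each $\phi_N$ with $T>0$ now extends holomorphically to $\mathcal D$, with $\mathrm{Re}\,\phi_N\le T\ln4+\|\mathcal K\|/N$. The values at a fixed real point are bounded. By the Borel–Carathéodory inequality the family is locally bounded, uniformly in $N$ and in bounded $T$. Vitali's theorem gives convergence on $\mathcal D$, with all derivatives, as $N\to\infty$ and also as $T\to0$. Thus $F$ is jointly analytic in $s>0$ and $\mu$ for every $T\ge0$.

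**Strict concavity.** For real $\mu$, $Z$ is an even entire function of $\lambda$ of exponential type, with $Z(0)>0$ and only imaginary zeros. As in the theory of ferromagnets [18], Hadamard's theorem gives $Z=Z(0)\prod_j(1+\lambda^2/s_j)$ with $s_j>0$. This is (3).

It follows that $F''\le0\le F'''$, in the limits as well. If $F''$ vanished at one point, it would vanish at all larger $s$. That contradicts $F=\sqrt s+O(1)$. Therefore

$$F''(s)<0\qquad\text{for all }s>0. \tag{S1}$$

**The cavity.** The coherent-state bounds [19] enclose the full partition function $\Xi$ between the integrals obtained by replacing $\hat a$ with a complex number $z$, and $\hat a^\dagger\hat a$ with $|z|^2$ or $|z|^2-1$. The phase of $z$ can be absorbed into $e_x$, so

$$\Xi'\le\Xi\le e^{\delta/T}\,\Xi',\qquad \Xi'=N\int_0^\infty d\nu\;e^{N[F_N(g^2\nu)-\delta\nu]/T}.$$

The $\phi_N$ are uniformly Lipschitz in $\lambda$, so Laplace's method gives (2). Letting $T\to0$ in the bounds first gives (2) at $T=0$.

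By (S1) the maximizer in (2) is unique. Then $\Pi$ is differentiable in $\omega_c$, with derivative equal to minus the maximizer. Derivatives of convex functions converge wherever the limit is differentiable, so the maximizer is the limiting photon density.

**Parts (a)–(c).** The function maximized in (2) is jointly continuous, and its maximizer is unique and locally bounded. This proves (a).

Where $\nu>0$, it solves $g^2F'(g^2\nu)=\delta$. By (S1) and the implicit function theorem, $\nu$, $\Pi$ and $n=\partial_\mu\Pi=\nu+F_\mu$ are analytic. Moreover

$$\frac{dn}{d\mu}=F_{\mu\mu}+\frac{(F_{s\mu}+g^{-2})^2}{-F_{ss}}.$$

Both terms are non-negative. If the first is zero, joint convexity of $\phi$ forces $F_{s\mu}=0$, and the second is then positive. This proves (b).

Since $F=\sqrt s+O(1)$, the maximum (2) diverges as $\delta\to0$, and hence so does $\nu$. Convexity gives $\phi_\lambda\to1$ as $\lambda\to\infty$. The equation $\delta=g\phi_\lambda/2\sqrt\nu$ and the bound $0\le n-\nu\le1$ prove (c).

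**Part (d).** Let $T=0$ and $\mu<E_0$. For large $N$ the vacuum is the non-degenerate ground state of $\mathcal K$ at $\lambda=0$. Let $H_X=\varepsilon_k-U|1\rangle\langle1|$ be the Hamiltonian of one pair at zero total momentum, acting on the Brillouin zone with unit total measure. Here $\varepsilon_k$ is twice the band energy. The spectrum of $H_X$ lies at or above $E_0$. Put

$$\chi(\mu)=\langle1|(H_X-\mu)^{-1}|1\rangle.$$

Second-order perturbation theory gives $F_N'(0)\to\chi$, so concavity yields $F(s)\le\chi s$. Conversely, a BCS trial state with pair amplitude $\lambda(H_X-\mu)^{-1}|1\rangle$ gives $F(s)\ge\chi s-O(s^2)$. Hence $F'(0^+)=\chi$, and $\nu>0$ exactly when $g^2\chi(\mu)>\omega_c-\mu$.

The function $\chi$ is positive and increasing. Equality therefore holds at just one energy below $\omega_c$, and this is the eigenvalue equation for $E_{LP}$.

For $\mu<\mu'<E_0$ we have $0\le\phi\le\lambda$ at both chemical potentials, so convexity gives $0\le\phi_\mu\le\lambda/(\mu'-\mu)$. Together with (a), this shows that $n\to0$ as $\mu\downarrow E_{LP}$.

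Finally let $T>0$ and $\mu\ge\mu_1$. If $\nu=0$, then $\Pi=F(0)\le T\ln4$. But $\Pi(\mu,T)\ge\Pi(\mu_1,0)>0$. We may therefore take $T_1=\Pi(\mu_1,0)/\ln4$. ∎

## Supplemental material 2

This part proves Theorem 2 and the corollary. Here $E_{LP}<\omega_c$ is the bottom of the spectrum of the linear polariton operator

$$H_1(\alpha,P)=\big(\omega_c\alpha-g\textstyle\int P,\ \varepsilon P-VP-g\alpha\big).$$

The operator $V$ is bounded on $L^2(K)$ by Schur's test. For small $r=|k-k'|$, splitting the integral at distance $2r$ from $k$ gives

$$|(Vy)_k-(Vy)_{k'}|\le C\|y\|_\infty\,r\ln(1/r). \tag{S2}$$

In particular $V$ is compact from $L^\infty(K)$ to $C(K)$.

**The identity.** The argument combines the energy–Casimir method [20] with the ground-state substitution familiar from Schrödinger operators. Take a solution of (6) with $a,p>0$, so that $p^2=\bar f(1-\bar f)$. Define $L=\Lambda-V$. Then $Lp=ga$, and expanding the square shows that

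$$\int y^*Ly=ga\int\frac{|y|^2}p+\frac12\iint V(k-k')\,p_kp_{k'}\Big|\frac{y_k}{p_k}-\frac{y_{k'}}{p_{k'}}\Big|^2. \tag{S3}$$

The $f$-dependent part of $\Omega$ changes by $\int(\xi u-uVu)$. The definition of $\sigma$ gives

$$(1-2\bar f)u=|P|^2-p^2+u^2+\sigma. \tag{S4}$$

Multiplying (S4) by $\Lambda$ expresses $\xi u$, and we obtain

$$\Omega-\bar\Omega=\int\Lambda\sigma+\int uLu+Q(\alpha,P)-Q(a,p),$$

$$Q(\alpha,P)=\int P^*LP+\delta|\alpha|^2-2g\,\mathrm{Re}\Big(\alpha^*\!\int P\Big).$$

By (6), $Q(a,p)=0$. Inserting (S3) and $\delta=(g/a)\int p$ gives (7).

The right-hand side of (7) vanishes only if $\sigma=u=0$ and $P=p\alpha/a$, and then (S4) gives $|\alpha|=a$. A positive solution is thus the unique minimizer of $\Omega$, up to a phase.

**Existence.** Let $E_{LP}<\mu<\omega_c$. The admissible $(P,f)$ form a weakly compact convex subset of $L^2$. On this set $\Omega$ is weakly continuous by (S2), and it grows as $\delta|\alpha|^2$. So a minimizer exists.

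Replacing $\alpha$ by $|\alpha|$ and $P$ by $[f(1-f)]^{1/2}$ does not raise $\Omega$. Call the resulting minimizer $(a,p,\bar f)$. Variation of $\alpha$ gives $\delta a=g\int p$. At almost every $k$, the pair $(p,\bar f)$ minimizes $\xi f-2\Delta\,\mathrm{Re}P$ over the ball $|P|^2\le f(1-f)$. If $a>0$, then $\Delta\ge ga$, and this condition is (6), with $p$ continuous and positive.

Suppose instead that $a=0$. Then $p=0$ and $\bar f\in\{0,1\}$, with $\xi\le0$ where $\bar f=1$ and $\xi\ge0$ where $\bar f=0$. The vacuum is not a minimizer, because the quadratic part of $\Omega$ about it is the form of $H_1-\mu$. So $\xi\le0$ on a set of positive measure, while (5) gives $\xi>0$ on an open ball.

We claim that $\int|\xi|^{-1}=\infty$. This is clear if $\xi$ vanishes on a set of positive measure. Otherwise $\xi<0$ on another open ball, and each of a family of parallel segments joining the two balls contains a zero of $\xi$. By (S2) the integral along each segment diverges at least as $\int dr/[r\ln(1/r)]$. Fubini's theorem proves the claim.

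Choose $\rho>0$ such that $I=\int(|\xi|+\rho)^{-1}>\delta/g^2$. For small $\zeta$ take

$$P=\zeta/(|\xi|+\rho),\qquad\alpha=g\zeta I/\delta,$$

and let $f$ be the root of $f(1-f)=P^2$ nearest to $\bar f$. Then $\Omega$ changes by at most $\zeta^2(I-g^2I^2/\delta)+O(\zeta^4)$, which is negative. This contradiction shows that $a>0$.

**Analyticity.** Write $p=\frac12\sin\theta$ and $\bar f=\frac12(1-\cos\theta)$, with $0<\theta<\pi$. The gradient of $\Omega$ is the analytic map

$$(\theta,a)\mapsto\Big(\tfrac12\xi\sin\theta-\Delta\cos\theta,\ \ 2\delta a-g\int\sin\theta\Big)$$

on $C(K)\times\mathbb R$. Its derivative $\mathcal H$ at the solution is $\mathrm{diag}(\Lambda/2,2\delta)$ plus a compact operator, so it is Fredholm of index zero.

By (7), the second-order change of $\Omega$ under an increment $(\theta_1,a_1)$ is at least

$$ga\int p\,[\theta_1^2+(\theta_1\cot\theta-a_1/a)^2].$$

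Hence $\mathcal H$ is positive definite and so invertible. The implicit function theorem gives an analytic branch of positive solutions, and by (7) these are the minimizers. With $\nabla n=(p,2a)$ we also have $dn/d\mu=\langle\nabla n,\mathcal H^{-1}\nabla n\rangle>0$.

**End points.** As $\mu\uparrow\omega_c$, trial states with $f=P=1/2$ show that $\bar\Omega\to-\infty$. Since $\bar\Omega\ge-C(1+a)$, both $a$ and $n$ diverge.

At the other end, the Cauchy–Schwarz inequality gives $f_kf_{k'}+|P_kP_{k'}|\le(f_kf_{k'})^{1/2}$. With $y=(|\alpha|,\sqrt f)$ we have $\|y\|^2=n$ and

$$E\ge\langle y,H_1y\rangle+2g|\alpha|\int(\sqrt f-|P|)\ge E_{LP}\,n.$$

Suppose that $E=E_{LP}n$ with $n>0$. Then $y$ is an eigenvector of $H_1$, so $(\omega_c-E_{LP})|\alpha|=g\int\sqrt f$ and neither side vanishes. The term $2g|\alpha|\int(\sqrt f-|P|)$ is then positive, which is a contradiction.

The vacuum is thus the only minimizer at $\mu=E_{LP}$. Weak limits of minimizers are minimizers, so $n\to0$ as $\mu\downarrow E_{LP}$. Each $n>0$ therefore occurs for exactly one $\mu$. At that density $E$ and $\Omega$ differ by a constant, which completes the proof of Theorem 2. ∎

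**Inversion.** By (6), $\bar f_k>1/2$ exactly when $\xi_k<0$. As $n\to0$, $V\bar f\to0$ uniformly, so $\xi>0$ everywhere.

If $\min_k\xi_k$ ever reaches zero, then at the first such density $\bar f\le1/2$ everywhere. At the point where $\xi_k=0$,

$$\varepsilon_k-\omega_c<\varepsilon_k-\mu=2(V\bar f)_k\le(V1)_k.$$

This proves that the criterion is necessary. As $n\to\infty$, $\Delta\to\infty$ while $\xi$ stays bounded. So $\bar f\to1/2$ uniformly and $\xi\to\varepsilon-\omega_c-V1$, which proves that it is sufficient.

For the bare kernel in two dimensions, with $0\le\bar f\le1/2$ and $\int\bar f$ given, $(V\bar f)_k$ is largest for a half-filled disc centred on $k$. Its radius is $q_0=(8\pi\int\bar f)^{1/2}$. Hence $E_g-\omega_c<2(V\bar f)_k\le e^2q_0/\epsilon_b$, which is (10). ∎

## Supplemental material 3

This part proves Theorem 3. Equations (8) have a polynomial right-hand side on $\mathbb C\times L^\infty\times L^\infty$. They conserve each $\sigma_k$ and give

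$$\dot n=-\kappa|\alpha|^2,\qquad \dot E=-\kappa\Big[\omega_c|\alpha|^2-g\,\mathrm{Re}\Big(\alpha^*\!\int P\Big)\Big].$$

Solutions therefore stay bounded and exist for all $t>0$.

Ground-state quantities are evaluated at $n(t)$, and a prime denotes $d/dn$. On $[n_1,n_0]$ these quantities and their derivatives are bounded, and $a$, $p$ and $\Lambda$ are bounded away from zero. All constants below are uniform on this interval and independent of $\kappa$.

**Excess energy.** Let $W=E-\bar E(n)$, where $\bar E$ is the ground-state energy. Since $P/p-\alpha/a=w/p$, the identity (7) gives $cR^2\le W\le CR^2$. Equality of the densities gives $|\alpha|^2=a^2-\int u$.

Put $x=\mathrm{Re}(\alpha^*w)/a$. From $\bar E'=\mu$ and $\delta a=g\int p$ we find

$$\dot W=\kappa ga\int x. \tag{S5}$$

This is of order $\kappa R$, which is too large to integrate over a time $1/\kappa$. We cancel it with the correction

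$$G=a\int\theta'\,\mathrm{Im}(\alpha^*P).$$

Since $\mathrm{Im}(\alpha^*P)=\mathrm{Im}(\alpha^*w)$, we have $|G|\le CR$.

**Derivative of the correction.** Substituting $P=p\alpha/a+w$ and $f=\bar f+u$ into (8) gives, exactly,

$$i\dot\alpha-\mu\alpha=-g\int w-\frac{i\kappa}2\alpha,\qquad i\dot P-\mu P=\cos\theta\,Lw+\frac\alpha a\sin\theta\,Lu+2(uVw-wVu).$$

Using $p'=\frac12\theta'\cos\theta$ and $\bar f'=p\,\theta'$, we obtain

$$\dot G=-ga\Big(\int\bar f'\Big)\Big(\int x\Big)-2a^2\int(x\,Lp'+u\,L\bar f')+O(R^2+\kappa R). \tag{S6}$$

Differentiating (6) gives

$$Lp'=ga'-\Lambda'p,\qquad 2L\bar f'=\mu'+\Lambda'(1-2\bar f).$$

Integrate the first relation against $p$ and use $Lp=ga$. This yields

$$\int\Lambda'p^2=ga'\!\int p-ga\int p'=-a^2\delta'=a^2\mu'.$$

Equation (S4) can be written as

$$(1-2\bar f)u-2px=-\frac{p^2}{a^2}\Big(\int u\Big)+u^2+|w|^2+\sigma.$$

Combining these relations,

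$$2\int(x\,Lp'+u\,L\bar f')=2ga'\!\int x+\mu'\!\int u+\int\Lambda'[(1-2\bar f)u-2px]=2ga'\!\int x+O(R^2).$$

Differentiating $n=a^2+\int\bar f$ gives $2aa'+\int\bar f'=1$, so (S6) becomes

$$\dot G=-ga\int x+O(R^2+\kappa R). \tag{S7}$$

**The estimate.** Set $Y=W+\kappa G+C_1\kappa^2$. For large enough $C_1$, $Y$ is bounded above and below by positive multiples of $R^2+\kappa^2$. The linear terms of (S5) and (S7) cancel, so $\dot Y\le C\kappa Y$. By Gronwall's inequality,

$$R(t)\le Ce^{C\kappa t}\,[R(0)+\kappa]$$

for as long as $n(t)\ge n_1$.

Let $a_*$ be the minimum of $a$ on $[n_1,n_0]$, and put $t_*=2(n_0-n_1)/\kappa a_*^2$. The product $\kappa t_*$ does not depend on $\kappa$. If $R(0)+\kappa$ is small enough, then $|\alpha|^2=a^2-\int u\ge a_*^2/2$ while $t\le t_*$ and $n\ge n_1$. The density therefore reaches $n_1$ by the time $t_*$.

Finally, the equation for $\alpha$ gives

$$\omega(t)-\mu=-g\,\mathrm{Re}\Big(\frac1\alpha\int w\Big)=O(R).$$

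This proves (9). ∎
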